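# A short proof of the Bereznyuk–Klyachko theorem on powers in free products of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many commutators and conjugates of elements of the free factors are needed to write a product of powers of conjugate elements in a free product? Bereznyuk and Klyachko obtained a lower bound using Howie diagrams, the car-crash lemma, clusters of collisions, and fair partitions. We prove their theorem in its full form by cutting a surface into pieces and making two elementary counts.

## 0. Introduction

By a theorem of Schützenberger [Sch59], a proper power of a nonidentity element of a free group is never a commutator. Culler [Cull81] wrote $[a,b]^n$ as a product of $[n/2]+1$ commutators. Duncan and Howie [DH91] showed that no nonidentity $n$th power in a free group is a product of fewer.

In a free product $G=\mathop{*}_{j\in J}A_j$, the answer depends on torsion. The known estimates concern the more general equality
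$$
c_1\dots c_k\,d_1\dots d_l=u_1^{n_1}\dots u_m^{n_m}.\tag{$*$}
$$
Whenever we refer to $(*)$, we assume that

- each $c_i$ is a commutator, and each $d_i$ is conjugate into a free factor;
- $u_1,\dots,u_m$ lie in one conjugacy class, which meets no free factor;
- $m,n_1,\dots,n_m$ are positive integers.

Put
$$
n=\sum_{i=1}^m n_i\qquad\text{and}\qquad \Phi=2-2k-l+\sum_{i=1}^m(n_i-1).
$$
Suppose that every nonidentity element of $G$ has order at least $N$. Chen, and independently Ivanov and Klyachko, proved that
$$
\Phi\le\begin{cases}[2n/N]&\text{if } l=0\quad\text{[Ch18]},\\ 0&\text{if } N>n\quad\text{[IK18]}.\end{cases}
$$
Bereznyuk and Klyachko found a common strengthening of these bounds.

**Main theorem** [BK22] (a simplified form). *If every nonidentity element of $G$ has order at least $N$, then $(*)$ implies $\Phi\le2[n/N]$.*

The case $m=1$, $l=0$ reads as follows.

**Corollary** [BK22]. *In such a group, if $u$ is not conjugate into a free factor and $u^n$ is a product of $k$ commutators, then $k\ge[n/2]-[n/N]+1$.*

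Bereznyuk [Be23] later showed that this estimate is sharp. The full form of the main theorem involves only the orders of the letters of a cyclically reduced conjugate of $u_1$, and it has a better dependence on $l$. It is stated and proved in the last section.

The only earlier proof known to us is the original one. It starts from a reduced Howie diagram, obtained by a series of surgeries in [IK18]. It then upgrades the car-crash lemma ([K93], in its version for multiple motions) to a lemma on clusters of collisions and evaluates a fair partition function. Finally, it compares the parameters of the diagram with $k$ and $l$.

None of these steps is needed here. We show directly that

> *$\Phi=\Phi_-+\Phi_+$ and $l=l_-+l_+$ for some integers $\Phi_\pm$ and $l_\pm\ge0$ such that $N\Phi_-+l_-\le n$ and $N\Phi_++l_+\le n$.*

Both forms of the theorem follow by rounding. The only outside facts used are textbook ones: fundamental groups and Euler characteristics of surfaces, transversality, and normal forms and torsion in free products.

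Several ingredients are borrowed. Cutting a surface along the preimage of a point is a standard method, see [Cull81] and [Cal11]. Numbering the letters and counting ascents is Chen's idea [Ch18], and our proof is a refinement of his. Splitting into two halves has a precedent in [BK22], where the period of the motion is cut in two. What is new is the rule for splitting, which lets Chen's count be carried out in each half separately.

Section 1 describes the pieces of the surface, and Section 2 counts their sides. Section 3 proves the displayed assertion for two free factors. Section 4 deduces the main theorem.

### Notation

For a real number $x$, we write $[x]$ for the largest integer not greater than $x$, and $[x]_+=\max([x],0)$. For group elements, $[y,z]=y^{-1}z^{-1}yz$. Surfaces are compact and oriented, their boundaries carry the induced orientation, and $\chi$ is the Euler characteristic.

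In Sections 1–3, equality $(*)$ holds in a free product $A*B$ of two groups, and the $u_i$ are conjugate to
$$
u=x_1x_2\dots x_L,
$$
where $L\ge2$ is even, $x_i\in A\setminus\{1\}$ for odd $i$, and $x_i\in B\setminus\{1\}$ for even $i$.

## 1. Pieces

Take connected cell complexes $K_A$ and $K_B$ with fundamental groups $A$ and $B$. Join their base points by an edge with midpoint $o$. The resulting complex $K$ has $\pi_1(K,o)=A*B$. Represent each $x_i$ by a loop that goes from $o$ straight to $K_A$ or $K_B$, runs along a loop there, and comes straight back.

Let $S$ be a connected surface of genus $k$ with $m+l$ boundary circles, so that
$$
\Phi=\chi(S)+n.
$$
The group $\pi_1(S)$ has generators $y_i,z_i,s_i,t_i$ and one defining relation
$$
[y_1,z_1]\dots[y_k,z_k]\,s_1\dots s_l=t_1\dots t_m .
$$
The boundary circles represent the conjugacy classes of $t_1,\dots,t_m,s_1^{-1},\dots,s_l^{-1}$. Thus $(*)$ defines a homomorphism $\pi_1(S)\to A*B$. As $S$ is homotopy equivalent to a graph, this homomorphism is induced by a continuous map $f\colon S\to K$. After a homotopy,

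- the first $m$ boundary circles consist of segments, called *letters*, that are mapped to the loops $x_i$ and spell the words $u^{n_1},\dots,u^{n_m}$;
- the other $l$ boundary circles, called *holes*, are mapped into $K_A\cup K_B$.

The *number* of a letter is its position $i\in\{1,\dots,L\}$ in its copy of $u$. Each number is carried by exactly $n$ letters.

Near $o$, the complex $K$ is an interval, and the boundary loops cross $o$ transversally. So we can make $f$ transverse to $o$ by a homotopy fixed on $\partial S$. Then $f^{-1}(o)$ is a finite disjoint union of closed curves and *arcs*. The ends of the arcs are exactly the points that separate consecutive letters.

Cut $S$ along the arcs, ignoring the closed curves. Call the resulting components *pieces*, and call the two copies of each arc its *sides*. Each boundary circle of a piece is either a hole or consists of letters and sides in alternation. A side has *type* $(i,j)$ if it leads from the end of a letter with number $i$ to the beginning of a letter with number $j$.

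**Lemma 1.**

a) *Each piece $P$ contains a letter. If $P$ has $h$ holes, then $\chi(P)+h\le1$. If $P$ is not a disk, then $\chi(P)\le0$.*

b) *If a piece is a disk, then the word read along its boundary equals $1$ in $A*B$.*

c) *If a side has type $(i,j)$, then $i\equiv j\pmod 2$, and the other side of the same arc has type $(j-1,\,i+1)$, with numbers taken modulo $L$.*

**Proof.** a) The surface $S$ is connected and contains at least one arc. So each piece has a side, and hence a letter. Thus $P$ is a connected surface with at least $h+1$ boundary circles, which gives both inequalities.

b) The sides are mapped to $o$, and the image of the boundary of a disk is null-homotopic.

c) Push the side slightly into its piece. This gives a path that joins the two letters and avoids $f^{-1}(o)$. So the interiors of these letters are mapped to the same component of $K\setminus\{o\}$, which means that $i\equiv j\pmod2$.

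In $S$, our side runs from a point between letters with numbers $i$ and $i+1$ to a point between letters with numbers $j-1$ and $j$. The other side runs in the opposite direction and adjoins the other letter at each of these points. So it leads from $j-1$ to $i+1$. ∎

For example, let $u=a^{-1}b^{-1}ab$, where $a^3=1$. A torus with one boundary circle, reading $u^3$, can be glued from two hexagons and three rectangles. The letters of the hexagons have numbers $1,1,1$ and $3,3,3$, and those of each rectangle have numbers $2,4$. Sides of type $(1,1)$ are glued to sides of type $(4,2)$, and sides of type $(3,3)$ to sides of type $(2,4)$.

## 2. Ascents and descents

Call a side of type $(i,j)$

- an *ascent* if $i<j$, and a *descent* if $i\ge j$ (equality included);
- *low* if $i+j\le L$, and *high* if $i+j>L$.

Let $e_-$ be the number of low ascents and $e_+$ the number of high ascents.

**Lemma 2.** *There are exactly $e_-+n$ low descents and $e_++n$ high descents. Moreover,*
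$$
\Phi=\sum_P\chi(P)-e_--e_+,
$$
*where the sum is over all pieces.*

**Proof.** There are $n$ sides with types of the form $(i,1)$ and $n$ sides with types of the form $(L,j)$. By Lemma 1c), here $i$ is odd, so $i<L$. Hence the former sides are low descents, while the latter are high descents. By Lemma 1c) again, these $2n$ sides are precisely the sides of $n$ arcs.

Any other arc has sides of types $(i,j)$ and $(j-1,i+1)$ with $i<L$ and $j>1$, so no reduction modulo $L$ occurs. The two types have the same sum, so the sides are both low or both high. Since $j-i$ is even,
$$
i<j\iff j-1\ge i+1 .
$$
Thus one of the two sides is an ascent and the other is a descent.

This proves the first assertion and shows that there are $n+e_-+e_+$ arcs. Each cut along an arc increases the Euler characteristic by one. Therefore $\sum_P\chi(P)=\chi(S)+n+e_-+e_+=\Phi+e_-+e_+$. ∎

## 3. Halves

Let $\min P$ and $\max P$ be the smallest and the largest numbers carried by the letters of a piece $P$. Call $P$

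- *low* if $\min P+\max P\le L$, and *high* otherwise;
- *pure* if it is a disk and all its letters have the same number.

**Lemma 3.** *Each low piece has a low descent, and each low disk that is not pure has a low ascent. The same holds with "high" in place of "low".*

**Proof.** Let $P$ be low. Then every side adjoining a letter with number $\min P$ in $P$ is low. The side entering such a letter is a descent. If $P$ is a disk and is not pure, then on its only boundary circle some such letter is followed by a letter with a larger number. The side between them is an ascent.

Let $P$ be high. Then every side adjoining a letter with number $\max P$ in $P$ is high. The side leaving such a letter is a descent. If $P$ is a disk and is not pure, then some such letter is preceded by a letter with a smaller number. The side between them is an ascent. ∎

Let $l_-$ and $l_+$ be the numbers of holes in the low and in the high pieces, and put
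$$
\Phi_-=\sum_{P\text{ low}}\chi(P)-e_-,\qquad \Phi_+=\sum_{P\text{ high}}\chi(P)-e_+ .
$$
Then $l=l_-+l_+$, and $\Phi=\Phi_-+\Phi_+$ by Lemma 2.

**Halving lemma.** *If $N$ is a positive integer and each of $x_1,\dots,x_L$ has order at least $N$, then*
$$
N\Phi_-+l_-\le n\qquad\text{and}\qquad N\Phi_++l_+\le n .
$$

**Proof.** Suppose that there are $p$ pure low pieces and $q$ other low pieces. Summing the inequality $\chi(P)+h\le1$ over them gives
$$
\Phi_-+l_-\le p+q-e_-.\tag{1}
$$

*Count the low ascents.* By Lemma 3, at most $e_-$ low disks are not pure. Pieces other than disks have $\chi\le0$. Hence
$$
\Phi_-\le(p+e_-)-e_-=p.\tag{2}
$$

*Count the low descents.* Consider a pure low piece with $d$ letters, all with number $i$. By Lemma 1b), $x_i^d=1$, so $d\ge N$. Its $d$ sides have type $(i,i)$ with $2i\le L$, so they are low descents. Every other low piece has at least one low descent, by Lemma 3. Lemma 2 now gives
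$$
Np+q\le e_-+n.\tag{3}
$$

Combining (1), (2) and (3), we obtain
$$
N\Phi_-+l_-=(N-1)\Phi_-+(\Phi_-+l_-)\le(N-1)p+(p+q-e_-)\le n .
$$
The second inequality is proved in the same way, with high pieces and high sides. ∎

In the example of Section 1, the first hexagon is the only low piece, $e_-=0$ and $e_+=3$. So $\Phi_-=1-0=1$ and $\Phi_+=4-3=1$. If $b$ has order at least three, then both inequalities are equalities for $N=n=3$.

**Remark.** The first inequality uses only the orders of $x_1,\dots,x_{L/2}$, and the second only those of $x_{L/2+1},\dots,x_L$. If these two sets of orders are bounded below by positive integers $N_-$ and $N_+$, the same proof gives $\Phi\le[n/N_-]+[n/N_+]$.

## 4. Main theorem

**Main theorem** [BK22]. *Let $(*)$ hold in a free product $G=\mathop{*}_{j\in J}A_j$. Let $u$ be a cyclically reduced word conjugate to $u_1$, let $N$ be the least order of a letter of $u$, and let $n=\sum n_i$. Then*
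$$
2-2k-l+\sum_{i=1}^m(n_i-1)\le
\begin{cases}
2\left[\dfrac1N\left(n-\left[\dfrac{l+1}2\right]\right)\right]&\text{if }\sum\limits_{i=1}^m(n_i-1)-l\text{ is even},\\[3ex]
2\left[\dfrac1N\left(n-\left[\dfrac{l+1-N}2\right]_+\right)\right]-1&\text{if }\sum\limits_{i=1}^m(n_i-1)-l\text{ is odd}.
\end{cases}
$$
*For $N=\infty$, the right-hand side is read as $0$ in the even case and $-1$ in the odd case.*

**Proof.** The left-hand side is $\Phi$, and the two cases are those of even and odd $\Phi$.

As in [BK22], we first pass to two factors. Let $A$ be the factor containing the first letter of $u$, and let $B$ be the free product of the others. Then $G=A*B$, and each $d_i$ is conjugate into $A$ or $B$. The last letter of $u$ is not in $A$. Merging consecutive letters that lie in $B$, we therefore get $u=x_1\dots x_L$ as in Sections 1–3.

Each $x_i$ is a nonempty reduced subword of $u$. If it has finite order, then it is conjugate into some $A_j$ [LS77, Chapter IV, §1]. In that case its reduced form is $w^{-1}yw$, where $y$ is one of the letters of $u$. So every $x_i$ has order at least $N$, and the halving lemma applies.

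If $N=\infty$, use the lemma with $n+1$ in place of $N$. It gives $\Phi_\pm\le0$. Thus $\Phi\le0$, and $\Phi\le-1$ if $\Phi$ is odd.

If $N$ is finite, add the two inequalities of the lemma:
$$
N\Phi+l\le2n.\tag{4}
$$
Note that, for an integer $b$, the least integer not smaller than $b/2$ is $[(b+1)/2]$.

**Case 1: $\Phi=2r$.** By (4), $n-Nr\ge l/2$. Hence
$$
n-Nr\ge\left[\frac{l+1}2\right].
$$

**Case 2: $\Phi=2r-1$.** By (4), $n-Nr\ge(l-N)/2$. Moreover, one of the integers $\Phi_-$, $\Phi_+$ is at least $r$, so the lemma gives $n-Nr\ge0$. Hence
$$
n-Nr\ge\left[\frac{l+1-N}2\right]_+ .
$$

In both cases, solving for the integer $r$ gives the stated bound. ∎
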